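# A short proof of the Garofalo–Tralli heat kernel formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garofalo and Tralli computed the heat kernel of the conformal extension operator on a group of Heisenberg type. We give a one-page proof that uses only calculus and Fourier inversion. The kernel is a dilate of a single Schwartz function, so the initial condition follows by a change of variables, and the equation reduces to $S''=|\lambda|^2S$. The conclusion is slightly stronger than the original. Independently, we give a short proof of their formula for hybrid Baouendi–Grushin–Kolmogorov operators.

## 1. The theorem and earlier proofs

In logarithmic coordinates $(z,\sigma)\in\mathbb R^m\times\mathbb R^k$, the horizontal Laplacian of a group of Heisenberg type is
$$
\mathscr L=\Delta_z+\frac{|z|^2}{4}\Delta_\sigma+\sum_{\ell=1}^k\langle J_\ell z,\nabla_z\rangle\,\partial_{\sigma_\ell},
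$$
where the matrices $J_\ell$ are skew-symmetric. We need nothing else about the group.

On $\Omega=\mathbb R^m\times\mathbb R^k\times(0,\infty)$, consider the extension operator and its natural measure:
$$
\mathfrak L_s=\mathscr L+\partial_{yy}+\frac{1-2s}{y}\partial_y+\frac{y^2}{4}\Delta_\sigma,
\qquad
d\mu=\frac{2\pi^{1-s}}{\Gamma(1-s)}\,y^{1-2s}\,dz\,d\sigma\,dy .
$$
Put
$$
\alpha=\frac m2+1-s,\qquad r=\frac{|z|^2+y^2}{4},\qquad
F(r,\lambda)=\Big(\frac{|\lambda|}{\sinh|\lambda|}\Big)^{\alpha}e^{-r|\lambda|\coth|\lambda|},
$$
and define, for $t>0$,
$$
q_t(z,\sigma,y)=\frac{2^k}{(4\pi t)^{\alpha+k}}\int_{\mathbb R^k}e^{-\frac it\langle\sigma,\lambda\rangle}F(r/t,\lambda)\,d\lambda. \tag{1}
$$

**Theorem 1.** *For every $s<1$, the function $q_t$ is the heat kernel of $\mathfrak L_s$ with pole at the origin, in the following sense.*

*(a) It is smooth, $\partial_tq_t=\mathfrak L_sq_t$ on $\Omega\times(0,\infty)$, and $y^{1-2s}\partial_yq_t\to0$ as $y\to0^+$.*

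*(b) $q_t\in L^1(\mu)$ and $\int_\Omega q_t\,d\mu=1$.*

*(c) For every bounded continuous $\varphi$ on $\overline\Omega$ and every $\sigma_0\in\mathbb R^k$,*
$$
\lim_{t\to0^+}\int_\Omega q_t(z,\sigma-\sigma_0,y)\,\varphi(z,\sigma,y)\,d\mu=\varphi(0,\sigma_0,0).
$$
*The convergence is uniform in $\sigma_0$ if $\varphi$ is uniformly continuous.*

This contains the main theorem of Garofalo and Tralli [GT1, Theorem 4.1], together with their normalisation [GT1, Lemma 4.7]. They take $0<s<1$ and Schwartz test functions $\varphi$, and they obtain the integral in (b) as a limit of integrals over $\{|\sigma|\le M\}$.

### Earlier work

The heat kernel of $\mathscr L$ is due to Hulanicki [Hu], Gaveau [Ga] and Cygan [Cy]. The extension operator was introduced on the Heisenberg group in [FGMT]. Roncal and Thangavelu studied it, and the associated kernels, by Fourier analysis on the group [RT1, RT2]. Formula (1) appears in [GT2], where $\mathfrak L_s$ is viewed on radial functions as a Baouendi–Grushin operator in the fractional dimension $2\alpha$.

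The two most direct treatments I know are the following.

* **Garofalo–Tralli [GT1].** They pass from Hörmander's Ornstein–Uhlenbeck kernel to Mehler's formula, remove a complex drift, and reach (1) by formally treating $2(1-s)$ as an integer. They then justify the result. The verification of the equation is left to the reader. The mass and the initial condition are proved by two separate Fourier arguments.
* **Garofalo [G, Theorem 1.1 and Proposition 1.2].** He finds the kernel of the radial operator with an arbitrary pole, which is more information than we seek. He conjugates to an Ornstein–Uhlenbeck operator and integrates Mehler's formula over spheres, obtaining a modified Bessel function. He then sets the dimension equal to $2\alpha$ and lets the pole tend to the origin.

### What is new

The contribution is the proof. One observation, that $F$ is a Schwartz function, justifies every operation and reduces (b) and (c) to one identity each. We use no Ornstein–Uhlenbeck or Mehler kernel, no Bessel or Laguerre function, no complex rotation, and no passage from integer to fractional dimension.

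The individual devices are classical. The radial reduction is in [GT2]. For Gaussian solutions of this kind see [B] and [BGV, §4.2], and for the homogeneity of heat kernels see [F].

## 2. Proof of Theorem 1

**Step 1: $F$ is a Schwartz function on $[0,\infty)\times\mathbb R^k$.**

The functions $\cosh|\lambda|$ and $\sinh|\lambda|/|\lambda|$ are positive, and are everywhere convergent power series in $|\lambda|^2$. Hence $\log F$ is smooth, and it is affine in $r$.

Since $\coth'=1-\coth^2$, each derivative of $\log F$ of positive order is, for $|\lambda|\ge1$, a polynomial in $r$, $\lambda$, $|\lambda|^{-1}$ and $\coth|\lambda|$. Thus every derivative of $F$ is $F$ times a function of polynomial growth. Also $|\lambda|\coth|\lambda|\ge1$, so $0<F\le Ce^{-r-\alpha|\lambda|/2}$. This proves the claim.

The Fourier transform in $\lambda$ preserves the Schwartz class, so
$$
\Phi(r,\sigma)=(4\pi)^{-\alpha}(2\pi)^{-k}\int_{\mathbb R^k}e^{-i\langle\sigma,\lambda\rangle}F(r,\lambda)\,d\lambda
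$$
is a Schwartz function too. Formula (1) says that
$$
q_t=t^{-\alpha-k}\,\Phi(r/t,\sigma/t). \tag{2}
$$
In particular, $q$ is smooth, $q_t\in L^1(\mu)$, and $y^{1-2s}\partial_yq_t=\frac12y^{2-2s}\partial_rq_t\to0$ as $y\to0^+$.

**Step 2: the equation.**

If $u$ depends only on $(r,\sigma)$, then $\nabla_zu=\frac z2u_r$ and $\partial_yu=\frac y2u_r$. The terms containing $J_\ell$ vanish because $\langle J_\ell z,z\rangle=0$, and the chain rule gives
$$
\mathfrak L_su=r\,(u_{rr}+\Delta_\sigma u)+\alpha u_r. \tag{3}
$$

Replacing $\lambda$ by $t\lambda$ in (1), we get $q_t=(4\pi)^{-\alpha}(2\pi)^{-k}\int E\,d\lambda$, where
$$
E=e^{-i\langle\sigma,\lambda\rangle}\,t^{-\alpha}F(r/t,t\lambda)=e^{-i\langle\sigma,\lambda\rangle}S^{-\alpha}e^{-br},
\qquad S=\frac{\sinh t|\lambda|}{|\lambda|},\quad b=\frac{S'}{S}.
$$
Primes denote $t$-derivatives. From $S''=|\lambda|^2S$ we get $b'=|\lambda|^2-b^2$. Therefore
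$$
\mathfrak L_sE=\big(r(b^2-|\lambda|^2)-\alpha b\big)E=(-rb'-\alpha b)E=\partial_tE .
$$
Step 1 allows differentiation under the integral sign, and (a) follows.

**Step 3: the mass and the initial condition.**

By Fourier inversion, $\int\Phi(r,\sigma)\,d\sigma=(4\pi)^{-\alpha}F(r,0)=(4\pi)^{-\alpha}e^{-r}$. Hence
$$
\int_\Omega q_1\,d\mu
=(4\pi)^{-\alpha}\underbrace{\int_{\mathbb R^m}e^{-|z|^2/4}dz}_{(4\pi)^{m/2}}\;
\underbrace{\frac{2\pi^{1-s}}{\Gamma(1-s)}\int_0^\infty e^{-y^2/4}y^{1-2s}dy}_{(4\pi)^{1-s}}=1 .
$$

The dilation $(z,\sigma,y)\mapsto(\sqrt t\,z,t\sigma,\sqrt t\,y)$ multiplies $\mu$ by $t^{\alpha+k}$. So (2) gives
$$
\int_\Omega q_t(z,\sigma-\sigma_0,y)\,\varphi(z,\sigma,y)\,d\mu
=\int_\Omega q_1(z,\sigma,y)\,\varphi(\sqrt t\,z,\sigma_0+t\sigma,\sqrt t\,y)\,d\mu .
$$
Taking $\varphi=1$ proves (b), and dominated convergence proves the limit in (c). For the uniformity, apply dominated convergence to $|q_1|\sup_{\sigma_0}|\varphi(\sqrt t\,z,\sigma_0+t\sigma,\sqrt t\,y)-\varphi(0,\sigma_0,0)|$. $\qquad\blacksquare$

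## 3. Comments on the proof

**The formula need not be known in advance.** By (3), a nonzero function $e^{-i\langle\sigma,\lambda\rangle}a(t)e^{-b(t)r}$ solves the equation exactly when
$$
b'=|\lambda|^2-b^2,\qquad a'=-\alpha ab .
$$
Concentration at the origin means $b(0^+)=\infty$, which gives $b=S'/S$. Unit initial mass then gives $a=(4\pi S)^{-\alpha}$. So Step 2 also replaces the derivation of (1) in [GT1].

**The verification is simpler too.** Suppose one discards the derivation in [GT1] and keeps only the final verification in §4.3 of that paper. The comparison is then as follows.

| | [GT1, §4.3] | Here |
|---|---|---|
| Equation | Computation omitted | Step 2 |
| Decay used | $(\cosh\lvert\lambda\rvert)^{-\alpha}$ is Schwartz (stated) | $F$ is Schwartz (proved) |
| Mass | Truncate in $\sigma$, integrate in $(z,y)$ at every frequency, remove the truncation, invert | Set $\lambda=0$ |
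| Initial condition | Transform $\varphi$, rescale separately at each frequency, estimate two error terms in $L^1(d\lambda)$, transform back | One dilation |

The range $s<1$ also covers the companion kernel used in [GT2], in which $s\in(0,1)$ is replaced by $-s$.

## 4. The Baouendi–Grushin–Kolmogorov kernel

The other principal result of [GT1] is its Theorem 3.6. We prove it here, independently of the preceding sections and with fresh notation.

Let $Q_1$ be a symmetric positive definite $n\times n$ matrix. (Positivity is implicit in [GT1], which assumes $Q_1$ invertible and uses $\sqrt{Q_1}$.) Let $B_0$ be an $n_1\times n$ matrix of rank $n_1$. For $X=(w,y)\in\mathbb R^n\times\mathbb R^{n_1}$ and $\sigma\in\mathbb R^k$, set
$$
\mathscr A=\Delta_w+\tfrac14\langle Q_1w,w\rangle\Delta_\sigma+\langle B_0w,\nabla_y\rangle .
$$
For a positive definite matrix $M$, let $G_M(x)=\det(4\pi M)^{-1/2}e^{-\langle M^{-1}x,x\rangle/4}$. Put $A=2\pi|\lambda|\sqrt{Q_1}$ and $\psi(w)=e^{-\langle Aw,w\rangle/4}$, and let
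$$
Q=\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad
B=\begin{pmatrix}-A&0\\B_0&0\end{pmatrix},\qquad
K=\int_0^te^{\tau B}Qe^{\tau B^*}d\tau .
$$
The kernel of [GT1] is
$$
h=\int_{\mathbb R^k}e^{2\pi i\langle\sigma-\sigma_0,\lambda\rangle}H_\lambda\,d\lambda,
\qquad
H_\lambda=e^{-\frac t2\operatorname{tr}A}\,\frac{\psi(w)}{\psi(w_0)}\,G_K(X_0-e^{tB}X).
$$

**Theorem 2.** *The integral defining $h$ converges absolutely. For every Schwartz function $f_0$, the function $f=\int h\,f_0(X_0,\sigma_0)\,dX_0\,d\sigma_0$ is a smooth solution of $\partial_tf=\mathscr Af$ for $t>0$, and $f\to f_0$ pointwise as $t\to0^+$.*

The difficulty is the growing factor $1/\psi(w_0)$. In [GT1] it is controlled using the large-time limit of $K^{-1}$ and a matrix inequality derived from the Sherman–Morrison–Woodbury formula. We instead write $H_\lambda$ as a probability density times a factor in $(0,1]$. This is a kernel version of the exact splittings of Alphonse and Bernier [AB] and Bernier [Be], and we prove it directly.

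*Proof.* **Step 1: factorisation.** Let
$$
R=e^{-tA},\qquad S=A^{-1}\sinh tA,\qquad T=A^{-1}\tanh\tfrac{tA}{2},\qquad V=\int_0^tB_0T(\tau)^2B_0^*\,d\tau .
$$
The matrices $S,T,V$ are positive definite. They extend smoothly to $\lambda=0$, where $S=tI$ and $T=tI/2$. We claim that
$$
H_\lambda=D\;G_S(w_0-w)\;G_V\big(y_0-y-B_0T(w+w_0)\big), \tag{4}
$$
where $D=\exp\big(-\tfrac14\langle A^2Tw,w\rangle-\tfrac14\langle A^2Tw_0,w_0\rangle\big)\in(0,1]$.

Since $A^{-1}(I-R)=T(I+R)$, we have $e^{tB}X=(Rw,\;y+B_0T(I+R)w)$. The blocks of $K'$ are therefore
$$
K_{11}'=R^2,\qquad K_{21}'=B_0T(I+R)R,\qquad K_{22}'=B_0T^2(I+R)^2B_0^* .
$$
The identities $(RS)'=R^2$ and $T'S=T$ now give
$$
K=L\begin{pmatrix}RS&0\\0&V\end{pmatrix}L^*,\qquad L=\begin{pmatrix}I&0\\B_0T&I\end{pmatrix},
$$
because both sides vanish at $t=0$ and have the same derivative. Hence $K$ is positive definite, and
$$
G_K(X_0-e^{tB}X)=G_{RS}(w_0-Rw)\,G_V\big(y_0-y-B_0T(w+w_0)\big).
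$$

To obtain (4), use $\det R=e^{-t\operatorname{tr}A}$ and diagonalise $A$. In an eigendirection with eigenvalue $a$, the exponents agree because
$$
a(w^2-w_0^2)+\frac{(w_0-Rw)^2}{RS}
=\frac{(w^2+w_0^2)\cosh ta-2ww_0}{S}
=\frac{(w_0-w)^2}{S}+a^2T(w^2+w_0^2).
$$

**Step 2: the equation.** The function $p=G_K(X_0-e^{tB}X)$ is the classical kernel of [Hö]. It satisfies
$$
\int e^{i\langle\xi,X_0\rangle}p\,dX_0=e^{i\langle e^{tB}X,\xi\rangle-\langle K\xi,\xi\rangle}.
$$
With $\zeta=e^{tB^*}\xi$, both $\partial_t$ and $\Delta_w+\langle BX,\nabla_X\rangle$ multiply the right side by $i\langle BX,\zeta\rangle-\langle Q\zeta,\zeta\rangle$. By Fourier inversion, these two operators agree on $p$.

Since $\nabla\psi=-\frac12\psi Aw$ and $\Delta\psi=(\frac14|Aw|^2-\frac12\operatorname{tr}A)\psi$, the product rule gives
$$
\partial_tH_\lambda=\big(\Delta_w-\tfrac14|Aw|^2+\langle B_0w,\nabla_y\rangle\big)H_\lambda .
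$$
Equivalently, $\partial_t-\mathscr A$ annihilates $e^{2\pi i\langle\sigma-\sigma_0,\lambda\rangle}H_\lambda$.

Now restrict $(X,t)$ to a compact set with $t>0$. The eigenvalues of $A$ are comparable to $|\lambda|$. Thus $T(\tau)\ge c(1+|\lambda|)^{-1}I$ for $t/2\le\tau\le t$, and so $\|V^{-1}\|\le C(1+|\lambda|)^2$. By (4),
$$
0<H_\lambda\le\det(4\pi S)^{-1/2}\det(4\pi V)^{-1/2}\le Ce^{-c|\lambda|}.
$$
The matrices $T$, $S^{-1}$, $S'S^{-1}$, $V$, $V^{-1}$ and all their $t$-derivatives grow at most polynomially in $\lambda$. By (4) again, each $(X,t)$-derivative of $H_\lambda$ is $H_\lambda$ times a function of polynomial growth in $(\lambda,X_0)$. The integrals defining $h$ and $f$ therefore converge absolutely and may be differentiated under the integral sign. This proves $\partial_tf=\mathscr Af$.

**Step 3: the initial condition.** Let $\hat f_0(X_0,\lambda)=\int e^{-2\pi i\langle\sigma_0,\lambda\rangle}f_0(X_0,\sigma_0)\,d\sigma_0$. Substitute
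$$
w_0=w+S^{1/2}\xi,\qquad y_0=y+B_0T(w+w_0)+V^{1/2}\eta .
$$
Fubini's theorem and (4) give
$$
f=\iiint e^{2\pi i\langle\sigma,\lambda\rangle}\,D\,\hat f_0(X_0,\lambda)\,G_I(\xi)\,G_I(\eta)\,d\xi\,d\eta\,d\lambda .
$$
The integrand is bounded by the integrable function $\|\hat f_0(\cdot,\lambda)\|_\infty G_I(\xi)G_I(\eta)$. As $t\to0^+$ we have $S,T,V\to0$, so $X_0\to X$ and $D\to1$. Dominated convergence and Fourier inversion give $f\to f_0(X,\sigma)$. $\qquad\blacksquare$

## References

[AB] P. Alphonse, J. Bernier, *Polar decomposition of semigroups generated by non-selfadjoint quadratic differential operators and regularizing effects*, arXiv:1909.03662.

[B] R. Beals, *A note on fundamental solutions*, Comm. Partial Differential Equations 24 (1999), 369–376.

[Be] J. Bernier, *Exact splitting methods for semigroups generated by inhomogeneous quadratic differential operators*, arXiv:1912.13219.

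[BGV] N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.

[Cy] J. Cygan, *Heat kernels for class 2 nilpotent groups*, Studia Math. 64 (1979), 227–238.

[F] G. B. Folland, *Subelliptic estimates and function spaces on nilpotent Lie groups*, Ark. Mat. 13 (1975), 161–207.

[FGMT] R. L. Frank, M. d. M. González, D. Monticelli, J. Tan, *An extension problem for the CR fractional Laplacian*, Adv. Math. 270 (2015), 97–137.

[G] N. Garofalo, *Fractal Mehler kernels and nonlinear geometric flows*, arXiv:2512.23830.

[Ga] B. Gaveau, *Principe de moindre action, propagation de la chaleur et estimées sous elliptiques sur certains groupes nilpotents*, Acta Math. 139 (1977), 95–153.

[GT1] N. Garofalo, G. Tralli, *Heat kernels for a class of hybrid evolution equations*, Potential Anal. 59 (2023), 823–856; arXiv:2007.10862.

[GT2] N. Garofalo, G. Tralli, *Feeling the heat in a group of Heisenberg type*, Adv. Math. 381 (2021), 107635.

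[Hö] L. Hörmander, *Hypoelliptic second order differential equations*, Acta Math. 119 (1967), 147–171.

[Hu] A. Hulanicki, *The distribution of energy in the Brownian motion in the Gaussian field and analytic-hypoellipticity of certain subelliptic operators on the Heisenberg group*, Studia Math. 56 (1976), 165–173.

[RT1] L. Roncal, S. Thangavelu, *Hardy's inequality for fractional powers of the sublaplacian on the Heisenberg group*, Adv. Math. 302 (2016), 106–158.

[RT2] L. Roncal, S. Thangavelu, *An extension problem and trace Hardy inequality for the sublaplacian on H-type groups*, Int. Math. Res. Not. 2020, no. 14, 4238–4294.
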